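\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\gH}{\mathsf{H}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Har}{Hk}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of Wilking's theorem]{A short proof of Wilking's theorem on Ricci flow invariant curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wilking showed that a lower bound $R(v,\bar v)\ge h$, imposed on an $\Ad$-invariant subset $S$ of a complexified Lie algebra, is preserved by the Ricci flow ODE. We give a shorter proof, using as a barrier the infimum of the initial operator over adjoint orbits. This function is homogeneous and upper semicontinuous, so one maximum over the unit sphere treats all $S$ and $h$ at once. Neither a perturbed equation nor an analysis of $S$ at infinity is needed. The argument also applies directly to curvature operators and Harnack operators on closed manifolds.
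\end{abstract}

Let $\Lg$ be a finite dimensional real Lie algebra with an $\ad$-invariant scalar product, for instance $\so(n)$ or $\Lu(n)$, and put $\Lg_\C=\Lg\otimes_\R\C$. We write $S^2(\Lg)$ for the space of selfadjoint endomorphisms of $\Lg$. For $R\in S^2(\Lg)$ the complex bilinear extension of $\langle Rx,y\rangle$ is denoted by $R(x,y)$, and $R^\#\in S^2(\Lg)$ is defined by
\[
R^\#(x,y)=-\tfrac12\trace(\ad_xR\ad_yR).
\]
The purpose of this note is to simplify the proof of the main theorem of [Wilking, 2013].

\begin{mainthm}[Wilking]\label{thm: wilking}
Suppose that $\G_\C$ is a Lie group with Lie algebra $\Lg_\C$, that $S\subset\Lg_\C$ is $\Ad_{\G_\C}$-invariant, and that $h\in\R$. Then a solution of $R'=R^2+R^\#$ which starts in
\[
C(S,h)=\{R\in S^2(\Lg)\mid R(v,\bar v)\ge h\text{ for all }v\in S\}
\]
remains in this set.
\end{mainthm}

Among its special cases are the invariance of nonnegative curvature operator [Hamilton, 1986], of nonnegative bisectional curvature [Mok, 1988], and of nonnegative isotropic curvature [Brendle and Schoen, 2009], [Nguyen, 2010].

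Wilking first shows by a second variation that $R^\#(v,\bar v)\ge0$ if $R\in C(S,h)$ attains the value $h$ at $v\in S$. The longer part of his proof deals with the fact that such a $v$ need not exist, even if $S$ is closed and $R$ is a boundary point. He adds $\varepsilon I$ to the ODE, lowers $h$ to $h-\varepsilon t$, and considers a sequence of vectors violating the new inequality. Bounded and unbounded sequences are treated separately, the latter by means of a second invariant set $\partial_\infty S$ and the inclusion $C(S,h)\subset C(\partial_\infty S,0)$. Finally he lets $\varepsilon\to0$. Accounts of his proof for cones are given by Cabezas-Rivas and Topping [2012] and by Ni and Niu [2011]. Ustinovskiy [2017] adapts it to the Hermitian curvature flow, with a suitable function of $v$ in place of $h$.

We avoid this second part by removing $S$ and $h$ from the statement. Let $\Gamma$ be the group generated by the linear maps $\exp(\ad_x)=\Ad_{\exp x}$, $x\in\Lg_\C$.

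\begin{mainthm}\label{thm: orbit}
Let $R_t$, $t\in[0,T]$, be a $C^1$ curve in $S^2(\Lg)$ such that $R_t'-R_t^\#$ is nonnegative definite. Then for all $t\in[0,T]$ and $v\in\Lg_\C$
\[
R_t(v,\bar v)\ \ge\ m(v):=\inf_{\gamma\in\Gamma}R_0(\gamma v,\overline{\gamma v}).
\]
\end{mainthm}

Theorem~\ref{thm: wilking} follows at once, because $R^2$ is nonnegative and $R_0\in C(S,h)$ implies $m\ge h$ on $S$. For solutions of the ODE the two statements are in fact equivalent, as one sees by taking for $S$ a single orbit. The gain is that the new inequality is \emph{homogeneous} in $v$ and is asserted on \emph{all} of $\Lg_\C$. It can therefore be tested on the unit sphere, where semicontinuity provides a worst vector.

What is new here is the use of $m$ as a barrier. The variation along complex orbits is Wilking's, and it has precursors in the papers of Mok, Nguyen, and Brendle and Schoen cited above and in [Ni and Wolfson, 2007]. In place of Wilking's trace inequality we use Hamilton's [1986] expression for $R^\#$ in an eigenbasis, applied to the tangent space of an orbit. The exponential weight is the usual one from the maximum principle.

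Section~\ref{sec: proof} gives the complete proof, which uses only calculus and linear algebra. Section~\ref{sec: flow} is not needed for it. There we run the same argument on a closed manifold and obtain the geometric form of Theorem~\ref{thm: wilking}, as well as Wilking's Harnack inequalities, without an ODE--PDE maximum principle.

\section{Proof of Theorems~\ref{thm: wilking} and~\ref{thm: orbit}.}\label{sec: proof}

We write $I$ for the identity, $|w|^2=I(w,\bar w)$, and $\|\cdot\|$ for the operator norm. The function $m\colon\Lg_\C\to[-\infty,\infty)$ is constant on $\Gamma$-orbits and satisfies $m(sv)=s^2m(v)$ for $s>0$. Being an infimum of continuous functions, it is upper semicontinuous. The only fact we need about $R^\#$ is the following.

\medskip
\noindent{\bf Claim.} Let $R\in S^2(\Lg)$ and $\delta\ge0$. If $v$ minimizes $R(w,\bar w)+\delta|w|^2$ among all $w\in\Gamma v$, then $R^\#(v,\bar v)\ge-\delta\,\|R\|\,I^\#(v,\bar v)$.
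\medskip

Granting this, choose $K>\max_t\|R_t\|\,\|I^\#\|$. If Theorem~\ref{thm: orbit} fails, then the upper semicontinuous function
\[
e^{-Kt}\bigl(m(v)-R_t(v,\bar v)\bigr),\qquad t\in[0,T],\quad |v|=1,
\]
attains a positive maximum at some $(t,v)$. Put $\delta=m(v)-R_t(v,\bar v)>0$. Since $m(v)\le R_0(v,\bar v)$ we have $t>0$, and differentiating in $t$ from the left gives
\[
R_t^\#(v,\bar v)\le R_t'(v,\bar v)\le-K\delta .
\]
On the other hand, maximality and homogeneity give $R_t(w,\bar w)+\delta|w|^2\ge m(w)$ for all $w\ne0$, with equality at $v$. As $m$ is constant on $\Gamma v$, the claim applies and yields $R_t^\#(v,\bar v)>-K\delta$, a contradiction.

\begin{proof}[Proof of the claim]
Put $P=R+\delta I$. For $x\in\Lg_\C$ the curve $w(z)=\exp(z\ad_x)v$, $z\in\C$, is holomorphic and lies in $\Gamma v$. At the minimum $z=0$ we have
\[
0\le\partial_z\partial_{\bar z}P\bigl(w(z),\overline{w(z)}\bigr)=P\bigl([x,v],\overline{[x,v]}\bigr).
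\]
So $P$ is nonnegative on the image $W$ of $A=\ad_v$. Choose a unitary basis $e_1,\dots,e_k$ of $W$ with $R(e_i,\bar e_j)=\lambda_i\delta_{ij}$. Then $\lambda_i\ge-\delta$ and $|\lambda_i|\le\|R\|$, and hence $\lambda_i\lambda_j\ge-\delta\|R\|$ for all $i,j$.

In a real orthonormal basis of $\Lg$ the matrix $A$ is skew symmetric. Its columns lie in $W$, and therefore so do its rows. Thus $A=\sum_{i,j\le k}a_{ij}\,e_ie_j^{tr}$ for some $a_{ij}\in\C$. Using $\ad_{\bar v}=-\bar A^{tr}$ we obtain
\[
2R^\#(v,\bar v)=\trace(AR\bar A^{tr}R)
=\sum_{i,j,p,q}a_{ij}\bar a_{pq}\,R(e_i,\bar e_p)R(e_j,\bar e_q)
=\sum_{i,j}\lambda_i\lambda_j|a_{ij}|^2 .
\]
In the same way $2I^\#(v,\bar v)=\sum_{i,j}|a_{ij}|^2$, and the claim follows.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[a)] The information carried by $\partial_\infty S$ is contained in the semicontinuity of $m$. If $m(v_i)\ge h$ and $s_iv_i\to w$ with $s_i\searrow0$, then $m(w)\ge\limsup s_i^2m(v_i)\ge0$.
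\item[b)] The function $m$ need not be finite or continuous. For example, let $\Lg=\so(3)$ and let $R_0$ have eigenvalues $a\le b\le c$. Then $m(v)=a\,|I(v,v)|$ if $a+b\ge0$, while $m(v)=-\infty$ for all $v\neq 0$ if $a+b<0$.
\end{enumerate}
\end{rem}

\section{Curvature and Harnack operators on closed manifolds.}\label{sec: flow}

To include Harnack operators we drop the invariant scalar product. Let $\gH$ be any Lie group, $\Lg$ its Lie algebra, and $V=\Lg^*\otimes_\R\C$. For $v\in V$ define $A_v\colon\Lg_\C\to V$ by $A_vx=\ad_x^{tr}v=v([x,\cdot\,])$. Regarding a symmetric bilinear form $R$ on $\Lg^*$ as a map $\Lg^*\to\Lg$, put
\[
R^\#(v,w)=-\tfrac12\trace(A_vRA_wR).
\]
This operation is $\gH$-equivariant. If an invariant scalar product identifies $\Lg^*$ with $\Lg$, then $A_v=\ad_v$ and we recover the earlier definition. Let $\Gamma$ now be generated by the coadjoint action of $\gH$ on $V$ and the maps $\exp(\ad_x^{tr})$, $x\in\Lg_\C$.

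The claim remains true for an arbitrary scalar product $I$ on $\Lg^*$, with the same proof. Indeed, the holomorphic curve $\exp(z\ad_x^{tr})v$ has initial velocity $A_vx$, and $A_v$ is a skew symmetric matrix with respect to an $I$-orthonormal basis of $\Lg^*$ and its dual basis.

Let $g(t)$, $t\in[0,T]$, be a smooth family of metrics on a closed manifold $M$. Let $F$ be a principal $\gH$-bundle over $M\times[0,T]$ with a connection $\nabla$, and let $E=F\times_\gH\Lg^*$. We write $\Delta$ for the Laplacian in the $M$ directions defined by $\nabla$ and $g(t)$. A $\Gamma$-invariant set $S\subset V$ determines a subset of each fiber of $E_\C$, so the condition $C(S,h)$ makes sense for forms on $E$.

\begin{mainthm}\label{thm: pde}
Let $R$ be a smooth field of symmetric bilinear forms on $E$ with
\[
\nabla_tR\ge\Delta R+2R^\# .
\]
Let $S\subset V$ be $\Gamma$-invariant and $h\in\R$. If $R$ satisfies $C(S,h)$ everywhere at time $0$, then it does so at all times.
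\end{mainthm}

\begin{proof}
Let $R_f$ be the form on $V$ which represents $R$ in the frame $f\in F$, and put
\[
m(v)=\inf\{R_f(\gamma v,\overline{\gamma v})\mid\gamma\in\Gamma,\ f\in F|_{M\times\{0\}}\}.
\]
This function is homogeneous of degree two, upper semicontinuous, $\Gamma$-invariant, and at least $h$ on $S$. It therefore defines a function on $E_\C$, again called $m$, which is constant under parallel transport. We show that $R(v,\bar v)\ge m(v)$ on $E_\C$.

Choose any smooth fiber metric $I$ on $E$ and a constant
\[
K>\max_{M\times[0,T]}\bigl(2\|R\|\,\|I^\#\|+\|(\nabla_t-\Delta)I\|\bigr).
\]
If the inequality fails, then $e^{-Kt}(m(v)-R(v,\bar v))$ attains a positive maximum $e^{-Kt_0}\delta$ on the compact unit sphere bundle of $E_\C$, at a vector $v$ over a point $(p,t_0)$ with $t_0>0$. The form $P=R+\delta e^{K(t-t_0)}I$ then satisfies $P(w,\bar w)\ge m(w)$ for all $w\ne0$, with equality at $v$.

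Transporting $v$ parallelly along $\{p\}\times[0,t_0]$ and along the $g(t_0)$-geodesics through $p$, we get $(\nabla_tP)(v,\bar v)\le0\le(\Delta P)(v,\bar v)$. Moreover, the claim applies in the fiber over $(p,t_0)$. Consequently
\begin{align*}
0\ge\bigl((\nabla_t-\Delta)P\bigr)(v,\bar v)
&\ge2R^\#(v,\bar v)+\delta K+\delta\bigl((\nabla_t-\Delta)I\bigr)(v,\bar v)\\
&\ge\delta\bigl(K-2\|R\|\,\|I^\#\|-\|(\nabla_t-\Delta)I\|\bigr)>0,
\end{align*}
which is absurd.
\end{proof}

Comparison with a metric that is not parallel goes back to the proofs of Harnack inequalities in [Hamilton, 1993], [Chow and Knopf, 2002] and [Brendle, 2009]. Ustinovskiy [2017] proves a version of Hamilton's ODE--PDE principle for connections of this kind.

\medskip
\noindent{\em Applications.} Let $g(t)$ be a Ricci flow on $M$.
\begin{enumerate}
\item[a)] Take for $F$ the bundle of $g(t)$-orthonormal frames, with the Levi-Civita connection in space and $\nabla_tY=\partial_tY-\Ric(Y)$. By [Hamilton, 1986] the curvature operator satisfies $\nabla_tR=\Delta R+2(R^2+R^\#)$. Hence $C(S,h)$ is preserved for every $\mathsf{O}(n,\C)$-invariant set $S\subset\so(n,\C)$. On an oriented manifold $\mathsf{SO}(n,\C)$-invariance suffices. Unitary frames give the K\"ahler case.

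\item[b)] Take $\gH=\Iso(\R^n)$, or its identity component if $M$ is oriented. Let $F$ consist of the space-time frames $(e_1,\dots,e_n,\partial_t+X)$, where $e_1,\dots,e_n$ are $g(t)$-orthonormal (and oriented in the second case) and $X\in TM$. The computations of Hamilton [1993] and Brendle [2009], in the form recorded in [Wilking, 2013, Theorem~2.2], say that for a suitable connection on $F$ the rescaled Harnack operator satisfies
\[
\nabla_t\Har=\Delta\Har+2(\Har\pr\Har+\Har^\#),
\]
where $\pr$ is the orthogonal projection to $\so(n)$. Since $\Har\pr\Har\ge0$, Theorem~\ref{thm: pde} shows that $\Har\in C(S,0)$ is preserved. This is [Wilking, 2013, Theorem~3]. The approximation of $\Har$ by solutions of perturbed parabolic equations, which is used in that paper, is not required.
\end{enumerate}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

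S.~Brendle [2009], {\em A generalization of Hamilton's differential Harnack inequality for the Ricci flow}, J. Differential Geom. 82, 207--227.

S.~Brendle and R.~Schoen [2009], {\em Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22, 287--307.

E.~Cabezas-Rivas and P.~Topping [2012], {\em The canonical expanding soliton and Harnack inequalities for Ricci flow}, Trans. Amer. Math. Soc. 364; arXiv:0911.5036.

B.~Chow and D.~Knopf [2002], {\em New Li--Yau--Hamilton inequalities for the Ricci flow via the space-time approach}, J. Differential Geom. 60; arXiv:math/9910022.

R.~Hamilton [1986], {\em Four-manifolds with positive curvature operator}, J. Differential Geom. 24, 153--179.

R.~Hamilton [1993], {\em The Harnack estimate for the Ricci flow}, J. Differential Geom. 37, 225--243.

N.~Mok [1988], {\em The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27, 179--214.

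H.~Nguyen [2010], {\em Isotropic curvature and the Ricci flow}, Int. Math. Res. Not., 536--558.

L.~Ni and Y.~Niu [2011], {\em Sharp differential estimates of Li--Yau--Hamilton type for positive $(p,p)$-forms on K\"ahler manifolds}, Comm. Pure Appl. Math. 64; arXiv:1004.4840.

L.~Ni and J.~Wolfson [2007], {\em Positive complex sectional curvature, Ricci flow and the differential sphere theorem}, arXiv:0706.0332.

Y.~Ustinovskiy [2017], {\em Lie-algebraic curvature conditions preserved by the Hermitian curvature flow}, arXiv:1710.06035.

B.~Wilking [2013], {\em A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679, 223--247. Statements are numbered as in arXiv:1011.3561.

\endgroup

\end{document}
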